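\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{proposition}
\declaretheorem[numberlike=theorem,style=definition]{definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sink}{\operatorname{sink}}
\newcommand{\DSN}{\textup{\textsc{DSN}}}

\title{Hardness of Online Directed Steiner Network via Hash Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online Directed Steiner Network (DSN), pairs of vertices of a known directed
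graph arrive one by one, and each pair must be connected by permanent edge
purchases before the next is seen. Hoppenworth, Long, Mahabadi, and Tarnawski
recently proved that every algorithm, however slow, has competitive ratio
$\exp(\Omega(\sqrt{\log n}))$.

We give a simpler proof, which also raises the bound to
$\exp(\Omega(\sqrt{\log n\log\log n}))$. Like the earlier result, it applies to
unit-cost DAGs and to randomized algorithms facing an oblivious adversary.

The paths of our graph are the authentication paths of a hash tree whose leaves
are revealed online. The analysis consists of a union bound and the pigeonhole
principle. It needs no label-covering problem, finite geometry, or list recovery.
\end{abstract}

\section{Introduction}

An instance of Directed Steiner Network (\DSN) consists of a directed graph with
edge costs and $k$ ordered pairs of vertices, called demands. The task is to buy
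a cheapest set of edges containing a path for each demand. An online algorithm
sees the $n$-vertex graph in advance, but must serve each demand without knowing
the later ones, and it can never return an edge. Its cost is compared with the
offline optimum.

The known algorithms lose polynomial factors. Chakrabarty, Ene, Krishnaswamy, and
Panigrahi~\cite{CEKP18} achieve competitive ratio
$O(k^{1/2+\varepsilon}\operatorname{polylog} n)$, and for unit costs Bodwin and
Le~\cite{BL25} achieve $O(n^{3/5+\varepsilon})$. Dodis and Khanna~\cite{DK99}
ruled out efficient polylogarithmic approximation under a complexity assumption,
but this places no limit on an online algorithm with unbounded running time. For
such algorithms, the lower bounds were long those of Online Set
Cover~\cite{AAABN09,Kor04}, which are polylogarithmic. That changed with the
following result.

\begin{theorem}[Hoppenworth--Long--Mahabadi--Tarnawski~\cite{HLMT26}]
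\label{thm:hlmt}
For some constant $c>0$, there are unit-cost DAGs $J_R$, one for each large
enough power of two $R$, such that every randomized online \DSN{} algorithm has
competitive ratio at least $\exp(c\sqrt{\log|V(J_R)|})$ on $J_R$ against an
oblivious adversary.
\end{theorem}

\paragraph{Our contribution.}
We give a short, self-contained proof of a stronger statement.

\begin{restatable}[Main theorem]{theorem}{mainthm}
\label{thm:main}
For some constant $c>0$ and all large enough $n$, there is a unit-cost DAG $J$ on
$n$ vertices such that every randomized online \DSN{} algorithm $\mathcal A$ has
a fixed nonempty demand sequence $\sigma$ on $J$ with
\[
  \E_\omega[\cost_{\mathcal A}(\sigma,\omega)]
  \geq \exp\bigl(c\sqrt{\log n\log\log n}\bigr)\OPT_J(\sigma).
\]
Here $\omega$ is the random tape of $\mathcal A$, and $\sigma$ does not depend on it.
\end{restatable}

Theorem~\ref{thm:hlmt} follows by taking $n=R^{\log_2R}$. The improvement
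requires a new graph, since the ratio on the instances of~\cite{HLMT26} is shown
there to be $\exp(\Theta(\sqrt{\log n}))$.

\paragraph{Our proof technique.}
We put independent random numbers at the leaves of a tree and reveal one in each
round. The algorithm must then buy, for every hash key, a path that claims to
explain how the revealed leaf is hashed up to the root. The last edge of the path
names the root hash and is expensive. The offline solution knows all the leaves,
so it uses the same last edge in every round. For the online algorithm, we
compare its responses to the different numbers that could be revealed next. Cheap
responses to different numbers lead to different root hashes, and there are more
possible numbers than root hashes used so far.

\paragraph{Outline.}
Section~\ref{sec:overview} explains the idea informally. The complete proof
occupies Sections~\ref{sec:prelim}--\ref{sec:lower}, which respectively fix
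notation, build the instance, and bound the online cost.

\subsection{Related work}

\paragraph{Comparison with the proof of Hoppenworth et al.}
The overall plan comes from~\cite{HLMT26}. In both proofs, each round reveals one
fresh symbol, expensive purchases assign values to the points of $\F_q^d$ and are
shared by all rounds, and cheaper purchases are univariate polynomials belonging
to a single round. Our offline solution also still evaluates a hidden polynomial,
because the root hash is a polynomial in the key. Three changes shorten the
argument.
\begin{enumerate}
\item Their symbols are evaluations of the hidden polynomial at anchor points.
They prove that suitable anchors exist, build a Min-Rep instance on the affine
lines through each anchor, and reduce it to \DSN{}. Our symbols are independent
by definition, and we write down the graph directly.
\item They track every value bought at a point, which calls for heavy points,
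crowded lines, and a case analysis on the accumulated cost. We track only the one
value used at a point in each round, so the number of old values is bounded
automatically.
\item They compare polynomials with old purchases through a Johnson-type
list-recovery bound. We compare the algorithm's possible responses with each
other, which requires only counting roots. This comparison can be repeated over
many layers, and the layers are what improve the bound.
\end{enumerate}

\paragraph{Hash trees and interactive proofs.}
Hashing along a tree with one key per level is due to Wegman and
Carter~\cite{WC81}, and authentication paths are due to Merkle~\cite{Mer79}. Our
induction, in which two different claims remain different after a random
evaluation, is the soundness argument of the sum-check protocol of Lund, Fortnow,
Karloff, and Nisan~\cite{LFKN92}.

\paragraph{Offline hardness of Directed Steiner Tree.}
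Belgi and Nutov~\cite{BN26} use layered graphs indexed by prefixes, with costs
that fall geometrically from layer to layer as ours do. Some of their reductions
also use sum-check. See their paper for several concurrent works. These are
conditional hardness results for the offline single-source problem. Online, that
problem has a polylogarithmic competitive ratio when running time is
unrestricted~\cite{CEKP18}.

\section{Technical overview}
\label{sec:overview}

\paragraph{Hashing along a tree.}
Take a complete $d$-ary tree of height $d$, with an element of $\F_q$ at each of
its $R=d^d$ leaves. A key $x=(x_0,\ldots,x_{d-1})\in\F_q^d$ assigns values to the
other nodes. A node of height $j+1$ reads the values of its children as the
coefficients of a polynomial, and evaluates that polynomial at $x_j$. The
authentication path of a leaf is the list of $d$ polynomials met on the way to
the root. Each of them depends only on the part of the key read before it.

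\paragraph{The network.}
There is a sink for each key, and a source for each leaf and each value that the
leaf might hold. Every internally consistent list of polynomials, true or false,
gives a path. A polynomial costs one unit for each sink that it can reach, and
the last edge, which names the root hash, costs $R$. Counting per sink, the
offline solution pays $O(d)$ in each of the $R$ rounds and pays once for a last
edge, for a total of $O(dR)$.

\paragraph{Why old root hashes do not help.}
The next leaf has $2R$ possible values. If the algorithm uses $R$ polynomials at
a single step of the way to a sink, it already pays $R$ for that sink. Otherwise
few polynomials are in play, even over all $2R$ possibilities, and a typical key
separates every two of them. Different leaf values then give different root
hashes, fewer than $R$ of which are old. So the algorithm pays $\Omega(R)$ per
sink in every round, and the ratio is $\Omega(R/d)$.

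\paragraph{Graph size.}
It suffices to take $q\approx R^5$. A vertex is named by $O(d)$ field elements,
so $\log n=O(d^2\log d)$, whereas $\log R=d\log d$.

\paragraph{Discussion and open problems.}
Our vertices must remember the whole prefix of the key, and this makes the graph
superpolynomial in $R$. We do not resolve the question of~\cite{HLMT26} whether
there is a lower bound of $n^{\Omega(1)}$.

\section{Preliminaries}
\label{sec:prelim}

Fix an integer $d\geq4$, and set
\[
  R=d^d,\qquad T=\{0,\ldots,d-1\}^d,\qquad
  q=\text{a prime with }R^5\leq q\leq2R^5.
\]
The prime exists by Bertrand's postulate. Note that $|T|=R\geq4d^2$. We index the
rounds by $T$, in lexicographic order.

Strings are indexed from $0$. We write $x_{<j}$ for the first $j$ entries of $x$,
$x_{\geq j}$ for the remaining entries, $y\beta$ for concatenation, and
$\varnothing$ for the empty string. Let $\mathcal P$ be the set of the $q^d$
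polynomials in $\F_q[X]$ of degree less than $d$, and let $g[i]$ be the
coefficient of $X^i$ in $g$. Two distinct members of $\mathcal P$ agree at fewer
than $d$ points.

The usual subdivision argument lets us work with integer costs.

\begin{lemma}[Unit costs]
\label{lem:unit}
Let $G$ be a DAG without isolated vertices whose edge costs are positive integers
with sum $W$. Replace each edge of cost $w$ by a path of $w$ unit-cost edges. The
resulting DAG $J$ has at most $2W$ vertices. On demands between vertices of $G$,
we have $\OPT_J\leq\OPT_G$, and every online algorithm on $J$ yields one on $G$
of no greater cost.
\end{lemma}

\begin{proof}
The graph $J$ has $W$ edges and no isolated vertex. Subdividing a solution in $G$
gives a solution in $J$ of the same cost. To simulate an algorithm on $J$, buy an
edge of $G$ as soon as its entire path has been bought. This serves the demands,
since a path between vertices of $G$ contains each replacement path entirely or
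uses none of its edges.
\end{proof}

\section{The hash-tree instance}
\label{sec:instance}

\paragraph{Vertices and edges.}
For all $t\in T$, $0\leq j<d$, $y\in\F_q^j$, $g\in\mathcal P$, $x\in\F_q^d$, and
$\beta,z\in\F_q$, the graph $G$ has the edges
\[
\begin{array}{lrcll}
  \text{choice edge:} & \val_t(y,g[t_j]) & \longrightarrow & \poly_t(y,g)
     & \text{of cost }q^{d-j},\\[3pt]
  \text{evaluation edge:} & \poly_t(y,g) & \longrightarrow & \val_t(y\beta,g(\beta))
     & \text{of cost }1,\\[3pt]
  \text{exit edge:} & \val(x,z) & \longrightarrow & \sink(x)
     & \text{of cost }R.
\end{array}
\]
Its vertices are the endpoints of these edges. For a full key $x\in\F_q^d$, the
names $\val_t(x,z)$, $t\in T$, all denote the single vertex $\val(x,z)$. Thus the
rounds share the exit edges and no others.

Each vertex $\poly_t(y,g)$ has exactly one incoming edge. Choice edges keep the
string $y$ and evaluation edges extend it, so $G$ is acyclic. For the same
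reason, a path from $\val_t(\varnothing,a)$ to $\sink(x)$ visits vertices
$\val_t(x_{<j},z_j)$ and $\poly_t(x_{<j},g_j)$ for $j=0,\ldots,d-1$, and then
exits through $\val(x,z_d)$, where
\begin{equation}
  z_0=a,\qquad g_j[t_j]=z_j,\qquad z_{j+1}=g_j(x_j).
  \label{eq:path}
\end{equation}

\paragraph{The online demand sequence.}
Let $B=\{1,\ldots,2R\}\subseteq\F_q$. Draw $b=(b_t)_{t\in T}$ with independent
entries, each uniform in $B$. Round $t$ of the sequence $\sigma(b)$ presents, in
a fixed order, the demands
\[
  \bigl(\val_t(\varnothing,b_t),\ \sink(x)\bigr),\qquad x\in\F_q^d.
\]

\paragraph{Properties of the instance.}
We bound the size of the graph and the offline cost.

\begin{lemma}[Size]
\label{lem:size}
The total edge cost $W$ of $G$ satisfies $2W\leq d^{14d^2}$.
\end{lemma}

\begin{proof}
For each $j<d$ there are $Rq^{j+d}$ vertices $\poly_t(y,g)$ with $|y|=j$. The
edges at each of them cost $q^{d-j}+q\leq2q^{d-j}$ in total. The exit edges cost
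$Rq^{d+1}$ altogether. Hence
$2W\leq6dRq^{2d}\leq q^{2d+1}\leq R^{6(2d+1)}\leq R^{14d}=d^{14d^2}$.
\end{proof}

\begin{lemma}[Offline optimum]
\label{lem:offline}
For every $b\in B^T$, we have $\OPT_G(\sigma(b))\leq3dRq^d$.
\end{lemma}

\begin{proof}
We buy the true authentication paths. The tree nodes of height $j$ are the
strings $\tau\in\{0,\ldots,d-1\}^{d-j}$. The children of $\tau$ are the strings
$i\tau$, and the ancestor of leaf $t$ at height $j$ is $t_{\geq j}$. Define the
hash $h(y,\tau)$ of a node of height $|y|$ recursively by
\[
  h(\varnothing,t)=b_t,\qquad
  h(y\beta,\tau)=p_{y,\tau}(\beta),\quad\text{where}\quad
  p_{y,\tau}(X)=\sum_{i=0}^{d-1}h(y,i\tau)X^i .
\]
For each $t\in T$, $j<d$, and $y\in\F_q^j$, buy all edges entering or leaving
$\poly_t(y,p_{y,\tau})$, where $\tau=t_{\geq j+1}$. Since
$p_{y,\tau}[t_j]=h(y,t_{\geq j})$, these edges connect
\[
  \val_t\bigl(y,h(y,t_{\geq j})\bigr)\quad\text{to}\quad
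  \val_t\bigl(y\beta,h(y\beta,t_{\geq j+1})\bigr)
  \quad\text{for every }\beta\in\F_q.
\]
By induction on $j$, the source $\val_t(\varnothing,b_t)$ reaches
$\val(x,h(x,\varnothing))$ for every key $x$. This vertex does not depend on $t$,
so one exit edge per key completes the solution. The cost is
\[
  R\sum_{j=0}^{d-1}q^j(q^{d-j}+q)+Rq^d\leq(2d+1)Rq^d\leq 3dRq^d.\qedhere
\]
\end{proof}

\section{The lower bound}
\label{sec:lower}

Fix a deterministic online algorithm on $G$. At the end of round $t$, select for
each key $x$ the first purchased path, in some fixed order of all paths, from
$\val_t(\varnothing,b_t)$ to $\sink(x)$. Call it the \emph{route} of $(t,x)$.
\begin{itemize}
\item Let $e_t(x)$ be the exit edge of this route.
\item For $|y|<d$, let $L_t(y)$ be the set of polynomials $g$ such that
$\poly_t(y,g)$ lies on some route of round $t$.
\end{itemize}
These objects depend only on the values $b_s$ with $s\leq t$.

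\begin{definition}[Cheap and expensive pairs]
A pair $(t,x)$ is \emph{cheap} if $e_t(x)=e_s(x)$ for some earlier round $s$, and
$|L_t(x_{<j})|<R$ for all $j<d$. Otherwise it is \emph{expensive}.
\end{definition}

\begin{lemma}[Charging]
\label{lem:charge}
The algorithm's cost is at least $R$ times the number of expensive pairs.
\end{lemma}

\begin{proof}
For each $g\in L_t(y)$, the algorithm has bought the choice edge into
$\poly_t(y,g)$. Its cost $q^{d-|y|}$ is the number of keys $x$ that begin with
$y$, so we can charge one unit to each of the corresponding pairs $(t,x)$. Charge
the cost $R$ of each exit edge on a route to the earliest pair whose route uses
it. An expensive pair then receives $R$ from its exit edge or at least $R$ from
choice edges.
\end{proof}

\begin{lemma}[Every round has many expensive pairs]
\label{lem:round}
Fix a round $t$ and the values $b_s$ for $s<t$. In expectation over $b_t$, there
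are at least $q^d/4$ keys $x$ for which $(t,x)$ is expensive.
\end{lemma}

\begin{proof}
For each $a\in B$, let \emph{scenario $a$} be the run of round $t$ with $b_t=a$,
and let $L^a(y)$ be the set $L_t(y)$ in this run. Pool the short lists of all
$2R$ scenarios:
\[
  U(y)=\bigcup_{a\in B:\ |L^a(y)|<R}L^a(y),\qquad\text{so that}\qquad |U(y)|\leq2R^2 .
\]
Call a key $x$ \emph{separating} if, for every $j<d$, the polynomials in
$U(x_{<j})$ take pairwise distinct values at $x_j$.

At least half of the keys are separating. Indeed, choose $x$ uniformly. Given
$x_{<j}$, the set $U(x_{<j})$ contains at most $2R^4$ pairs of distinct
polynomials, and each pair agrees at fewer than $d$ values of $x_j$. By a union
bound over $j$, the key fails to be separating with probability at most
\[
  d\cdot\frac{2R^4d}{q}\leq\frac{2d^2}{R}\leq\frac12 .
\]

Now fix a separating key $x$, and suppose that $(t,x)$ is cheap in two scenarios
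$a\neq a'$. Describe the two routes by $z_j,g_j$ and $z'_j,g'_j$, as
in~\eqref{eq:path}. We show by induction that $z_j\neq z'_j$ for all $j\leq d$.
This holds for $j=0$ because $a\neq a'$. If $z_j\neq z'_j$ with $j<d$, then $g_j$
and $g'_j$ differ in the coefficient of $X^{t_j}$. Both lie in $U(x_{<j})$, by
cheapness. Since $x$ is separating,
$z_{j+1}=g_j(x_j)\neq g'_j(x_j)=z'_{j+1}$.

Thus the scenarios in which $(t,x)$ is cheap use pairwise distinct exit edges
into $\sink(x)$. All of these edges belong to $\{e_s(x):s<t\}$, a set of fewer
than $R$ edges that is the same in every scenario. So $(t,x)$ is expensive in
more than half of the $2R$ equally likely scenarios. Summing over the separating
keys gives the claim.
\end{proof}

Summing Lemma~\ref{lem:round} over the $R$ rounds and applying
Lemma~\ref{lem:charge}, we obtain the following.

\begin{proposition}[Deterministic algorithms]
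\label{prop:det}
Every deterministic online algorithm on $G$ has expected cost at least $R^2q^d/4$
on the random sequence $\sigma(b)$.
\end{proposition}

It remains to allow randomization and to express the gap in terms of $n$.

\mainthm*

\begin{proof}
Let $d$ be the largest integer with $d^{14d^2}\leq n$; for large $n$ it is at
least $4$. By Lemmas~\ref{lem:unit} and~\ref{lem:size}, subdividing $G$ gives a
unit-cost DAG with at most $n$ vertices. Add isolated vertices to obtain $J$ with
exactly $n$.

For each fixed tape $\omega$, the algorithm $\mathcal A$ is deterministic, so
Lemma~\ref{lem:unit} and Proposition~\ref{prop:det} give
$\E_b[\cost_{\mathcal A}(\sigma(b),\omega)]\geq R^2q^d/4$. Average over $\omega$
and exchange the two expectations. Some fixed $b\in B^T$ then satisfies
\[
  \E_\omega[\cost_{\mathcal A}(\sigma(b),\omega)]
  \geq\frac{R^2q^d}{4}
  \geq\frac{R}{12d}\OPT_J(\sigma(b)),
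\]
where the last step uses Lemmas~\ref{lem:unit} and~\ref{lem:offline}.

By the maximality of $d$, we have $\log n=O(d^2\log d)$ and hence
$\log\log n=O(\log d)$. Therefore $\sqrt{\log n\log\log n}=O(d\log d)$, while
$R/(12d)=d^{d-1}/12=\exp(\Omega(d\log d))$.
\end{proof}

\section*{AI Disclosure}
The proof and the text were produced by an AI model (Claude). They have not been
checked by a human referee or a proof assistant.

\begin{thebibliography}{AAABN09}

\bibitem[AAABN09]{AAABN09}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
\emph{SIAM Journal on Computing}, 39(2), 2009.

\bibitem[BL25]{BL25}
G.~Bodwin and T.~Le.
Improved online reachability preservers.
In \emph{SODA}, 2025. arXiv:2410.20471.

\bibitem[BN26]{BN26}
A.~Belgi and Z.~Nutov.
Superpolylogarithmic hardness and approximation algorithms for Directed Steiner
Tree and Node-Weighted Group Steiner Tree.
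arXiv:2612.31515, 2026.

\bibitem[CEKP18]{CEKP18}
D.~Chakrabarty, A.~Ene, R.~Krishnaswamy, and D.~Panigrahi.
Online buy-at-bulk network design.
\emph{SIAM Journal on Computing}, 47(4), 2018.

\bibitem[DK99]{DK99}
Y.~Dodis and S.~Khanna.
Designing networks with bounded pairwise distance.
In \emph{STOC}, 1999.

\bibitem[HLMT26]{HLMT26}
G.~Hoppenworth, Y.~Long, S.~Mahabadi, and J.~Tarnawski.
Hardness of online Directed Steiner Network.
arXiv:2609.22605, 2026.

\bibitem[Kor04]{Kor04}
S.~Korman.
On the use of randomization in the online set cover problem.
Master's thesis, Weizmann Institute of Science, 2004.

\bibitem[LFKN92]{LFKN92}
C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan.
Algebraic methods for interactive proof systems.
\emph{Journal of the ACM}, 39(4), 1992.

\bibitem[Mer79]{Mer79}
R.~C. Merkle.
\emph{Secrecy, Authentication, and Public Key Systems}.
PhD thesis, Stanford University, 1979.

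\bibitem[WC81]{WC81}
M.~N. Wegman and J.~L. Carter.
New hash functions and their use in authentication and set equality.
\emph{Journal of Computer and System Sciences}, 22(3):265--279, 1981.

\end{thebibliography}

\end{document}
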